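\documentclass[longbibliography]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\pij}{\langle ij \rangle}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp threshold for analyticity of the energy in a high-dimensional Ising spin glass with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the disorder of an Ising spin glass is correlated through a plaquette coupling $K_2$, the average energy in the Nishimori subspace is known to be analytic for sufficiently small $K_2$. We determine how small $K_2$ has to be on the hypercubic lattice of large dimension $d$. If $b=2(d-1)K_2$ is fixed below $4/3$, the energy is analytic at all temperatures. If $b$ is fixed in an interval immediately above $4/3$, the energy has a jump. The threshold of analyticity is therefore asymptotic to $2/(3d)$, four times the value given by Dobrushin's condition. Equivalently, the strip of analyticity of the $Z_2$ gauge Higgs model extends asymptotically to the mean-field critical endpoint and no further. We also prove that the subspace contains a ferromagnetic transition for every $K_2\ge0$ and $d\ge2$, so that the analytic energy does pass through a phase transition.
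\end{abstract}

\maketitle

\section{Introduction}

Exact information on finite-dimensional spin glasses is scarce, and much of it comes from gauge symmetry. On the Nishimori line of the $\pm J$ model, the average energy per bond is $-\tanh K$, where $K$ is the inverse temperature \cite{Nishimori1981}. This function is analytic even though the line passes from the paramagnetic to the ferromagnetic phase \cite{Horiguchi1982}.

Nishimori \cite{Nishimori2022} asked whether this property survives correlations in the disorder. He added to the distribution of the bonds a plaquette coupling $K_2$ that suppresses frustration, and identified the average energy with a one-bond expectation value of the $Z_2$ gauge Higgs model. The cluster expansion of Refs.~\cite{Osterwalder1978,Fradkin1979} then gives analyticity for sufficiently small $K_2$. Duality removes the restriction on $K_2$ in two dimensions, while simulations indicate that a restriction is needed in three \cite{Tupitsyn2010}. The actual range of analyticity was not determined, and the existence of a magnetic transition for $K_2>0$ was left unproved.

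Later work on correlated disorder has used other distributions \cite{Nishimori2024,Nishimori2026}. In Ref.~\cite{Nishimori2026} the weight of the disorder contains an Ising partition function, and the energy inherits the singularity of the pure Ising model. For the gauge Higgs model itself, recent rigorous results concern sufficiently small or large couplings \cite{Eldridge2026,Sengoku2026}. The best explicit range valid for all $K$ that we know of in high dimensions comes from Dobrushin's condition \cite{Dobrushin1987}, which reads $6(d-1)\tanh K_2<1$. Mean-field theory predicts a line of first-order transitions with a critical endpoint \cite{Brezin1982,Drouffe1983}, at a value of $K_2$ four times larger.

We prove that the mean-field value is the true threshold as $d\to\infty$. The energy is analytic below it and discontinuous just above it. The main step is an exact formula for the propagation of a local perturbation under heat-bath dynamics. It retains the cancellations of signs that Dobrushin's condition discards. We also establish the magnetic transition in all dimensions $d\ge2$.

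Section \ref{sec:main} introduces the model and presents the results, and Sec.~\ref{sec:conclusion} concludes. The two longer proofs are in the Appendixes.

\section{Ising spin glass with correlated disorder}
\label{sec:main}

\subsection{Model of correlated disorder}

Unless stated otherwise, the lattice is the periodic hypercubic lattice of side $L\ge4$, with $N=L^d$ sites and $N_B=dN$ bonds. As in Ref.~\cite{Nishimori2022}, the quenched variables $\tau_{ij}=\pm1$ have the distribution
\begin{align}
P(\tau,K_1,K_2)=\frac{1}{Z_\tau(K_1,K_2)}\exp\Big(K_1\sum_{\pij}\tau_{ij}+K_2\sum_\Box\tau_\Box\Big),\qquad K_1,K_2\ge0,
\label{eq:P}
\end{align}
where $\tau_\Box$ is the product of the four variables around a plaquette. This is the Gibbs distribution of the $Z_2$ gauge Higgs model in the unitary gauge. The Ising spins have the partition function
\begin{align}
Z_s(K)=\sum_{\{S_i=\pm1\}}\exp\Big(K\sum_{\pij}\tau_{ij}S_iS_j\Big).
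\end{align}
We write $\langle\cdots\rangle$ for the thermal average and $[\cdots]$ for the average with respect to Eq.~(\ref{eq:P}). Each bond belongs to $2(d-1)$ plaquettes, so the natural measure of the strength of correlation is
\begin{align}
b=2(d-1)K_2 .
\end{align}

\subsection{Average energy in the Nishimori subspace}

\subsubsection{Expression of the average energy}

We recall the reduction of Ref.~\cite{Nishimori2022}. The average energy is $E=-[\partial_K\ln Z_s(K)]$. Both $Z_s$ and $\tau_\Box$ are invariant under $\tau_{ij}\to\tau_{ij}\sigma_i\sigma_j$. Averaging over $\{\sigma_i=\pm1\}$ therefore replaces $e^{K_1\sum\tau_{ij}}$ by $2^{-N}Z_s(K_1)$. In the subspace $K_1=K$, to which we restrict ourselves from now on, this gives
\begin{align}
-E=\frac{1}{2^NZ_\tau}\sum_{\{\tau_{ij}\}}e^{K_2\sum\tau_\Box}\,\partial_KZ_s(K)=\partial_K\ln Z_\tau(K,K_2)=\sum_{\pij}[\tau_{ij}].
\end{align}
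The function $f_L=N_B^{-1}\ln Z_\tau$ is convex in $K$ and converges as $L\to\infty$. Hence
\begin{align}
M(K)=-\lim_{L\to\infty}E/N_B=\lim_{L\to\infty}[\tau_{ij}]
\end{align}
exists for all but countably many $K$ and is nondecreasing.

If the bond variables are treated as independent with mean $m$, then $f_L$ is replaced by
\begin{align}
\phi_K(m)=Km+\frac b4m^4+s(m),\qquad s(m)=-\sum_{\pm}\frac{1\pm m}{2}\ln\frac{1\pm m}{2}.
\end{align}
Its stationary points solve
\begin{align}
m=\tanh(K+bm^3).
\label{eq:MF}
\end{align}
Since $\phi_K''=3bm^2-(1-m^2)^{-1}$ and $m^2(1-m^2)\le1/4$, the function $\phi_K$ is strictly concave for $b<4/3$. Equation (\ref{eq:MF}) then has a unique solution $m_*$. For $b>4/3$, concavity fails near $m_c=1/\sqrt2$. This is the standard mean-field picture \cite{Brezin1982,Drouffe1983}. The same variational problem occurs for exponential random graphs \cite{Chatterjee2013,Radin2013}.

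\subsubsection{Analyticity of the average energy}

Our main result is the following.

\begin{theorem}
\label{thm:analytic}
For every $b_0<4/3$ there is $d_0$ such that the following holds for all $d\ge d_0$, $0\le b\le b_0$ and $K\ge0$. The model (\ref{eq:P}) on $\mathbb Z^d$ has a unique Gibbs measure, and the expectation of every function of finitely many bonds is real analytic in $(K,K_2)$. In particular, the average energy per bond $-M(K)$ is analytic at all temperatures. Moreover, $M-m_*\to0$ as $d\to\infty$, uniformly in $K\ge0$ and $0\le b\le b_0$.
\end{theorem}

The proof is in Appendix \ref{app:analytic}. The last statement is the large-$d$ counterpart of the formula $M=\tanh K$ for uncorrelated disorder.

The origin of the constant can be seen as follows. A bond shares a plaquette with $6(d-1)$ others. The influence of one of them on its conditional mean $m$ is approximately $K_2(1-m^2)$ times the product of the two remaining variables of the plaquette. Bounding this in absolute value gives a total influence $3b$ and the condition $b<1/3$. If the two remaining variables may be replaced by their means, the total is instead $3bm_*^2(1-m_*^2)\le3b/4$. We justify this replacement by measuring perturbations in the $\ell^2$ norm, in which the fluctuating part of the influence is small.

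\subsubsection{Discontinuity of the average energy}

The constant $4/3$ cannot be increased. Let
\begin{align}
b_*=\inf_{0<m\le1}\frac{4(\ln2-s(m))}{m^4},
\end{align}
which is the mean-field transition point of the pure gauge theory. The inequality $\ln2-s(m)\ge m^2/2+m^4/12$ shows that $b_*\ge7/3$. For $4/3<b<b_*$ there is a unique $K_*>0$ at which $\phi_K$ has global maximizers on both sides of $m_c$.

\begin{theorem}
\label{thm:jump}
Fix $4/3<b<b_*$. There is $\eta>0$ such that, for all sufficiently large $d$, the average energy is discontinuous at a point $K_t>0$, with
\begin{align}
M(K_t-0)\le m_c-\eta,\qquad M(K_t+0)\ge m_c+\eta .
\end{align}
Moreover, $K_t\to K_*$ as $d\to\infty$.
\end{theorem}

The proof is in Appendix \ref{app:jump}. Let $K_2^c(d)$ be the supremum of the numbers $\kappa$ such that the energy is analytic on $K>0$ for every $0\le K_2<\kappa$. Theorems \ref{thm:analytic} and \ref{thm:jump} together give
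\begin{align}
\lim_{d\to\infty}d\,K_2^c(d)=\frac23 .
\label{eq:sharp}
\end{align}

\subsubsection{Existence of a ferromagnetic transition}

To define the magnetization, we take a cube centered at the origin and fix the spins outside it to $+1$. The disorder lives on the bonds with at least one end in the cube. Its distribution is Eq.~(\ref{eq:P}), with the plaquettes formed by these bonds.

\begin{theorem}
\label{thm:ferro}
For each $d\ge2$ there are $0<K_-<K_+<\infty$, independent of $K_2\ge0$, with the following properties. For $K<K_-$, $[\langle S_0\rangle]$ tends to zero as the cube grows. For $K>K_+$, $[\langle S_0\rangle]\ge1/2$ in every cube.
\end{theorem}

\begin{proof}
For every $\tau$, $|\langle S_0\rangle|$ is at most the magnetization of the pure ferromagnet, by Griffiths' comparison inequality. This gives $K_-$.

For large $K$ we use the Peierls argument, as in the uncorrelated case \cite{Horiguchi1982}. If $S_0=-1$, the origin is enclosed by a contour $C$ of bonds on which $S_iS_j=-1$. There are at most $a^n$ possible contours with $n$ bonds, where $a$ depends only on $d$ \cite{Friedli2017}. Flipping the enclosed spins shows that the thermal probability of $C$ is at most
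\begin{align}
\min\big(1,e^{-2K\sum_C\tau_{ij}}\big)\le e^{-K\sum_C\tau_{ij}}.
\end{align}
Let $[\cdots]'$ be the disorder average with the terms $K\tau_{ij}$ on $C$ removed. All remaining couplings are nonnegative, so every product of bond variables has a nonnegative average \cite{Kelly1968}. Therefore
\begin{align}
\big[e^{-K\sum_C\tau_{ij}}\big]=\frac{1}{\big[\prod_C(\cosh K+\tau_{ij}\sinh K)\big]'}\le(\cosh K)^{-|C|}.
\end{align}
It follows that $[\langle S_0\rangle]\ge1-2\sum_{n\ge1}(a/\cosh K)^n$, which exceeds $1/2$ for large $K$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have replaced the condition of sufficiently small $K_2$ in Ref.~\cite{Nishimori2022} by the asymptotically exact threshold (\ref{eq:sharp}). Below the threshold, the energy is analytic across a magnetic transition whose existence is now proved. Just above it, the energy jumps, although the disorder is still governed by a gauge-invariant correlation term of finite range.

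Theorems \ref{thm:analytic} and \ref{thm:jump} require large $d$, and we have not estimated how large. They do not improve the known range of analyticity in three dimensions. We have also not shown that $K_t$ is the only singularity for $b>4/3$, nor treated $b\ge b_*$.

\appendix

\section{Proof of Theorem \ref{thm:analytic}}
\label{app:analytic}

We attach a tangent vector to the heat-bath dynamics of the disorder. We show first that contraction of this vector implies analyticity, and then that it contracts. The tangent vector is a discrete analogue of the linearized flow of a diffusion in the Helffer--Sj\"ostrand representation \cite{Helffer1994}. Deducing analyticity from a coarse-grained dynamics is an idea of Ott \cite{Ott2020}, who used monotonicity, which is not available for our bond variables. Complex transition weights were used for a related purpose in Ref.~\cite{Liu2024}.

\subsection{Dynamics and tangent vector}

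In the Appendixes, $e,f,y$ denote bonds and $p$ denotes a plaquette. The bond from $x$ to $x+\hat\mu$ has base point $x$ and direction $\mu$. The distance between bonds is the maximum-norm distance between their base points. Two bonds are neighbors, $e\sim f$, if they are distinct and lie in a common plaquette. Neighbors are at distance at most one.

For $p\ni e$, we call the three bonds $p\setminus e$ a staple of $e$. The $2(d-1)$ staples of $e$ are disjoint. The conditional mean of $\tau_e$ given all other variables is
\begin{align}
m_e=\tanh h_e,\qquad h_e=K+K_2\sum_{p\ni e}\prod_{f\in p\setminus e}\tau_f .
\end{align}
Let $\tau^f$ be $\tau$ with $\tau_f$ flipped, and put $\nabla_fg=\tau_f(g(\tau)-g(\tau^f))/2$. This function does not depend on $\tau_f$, and $\|\nabla_fg\|\le\|g\|$ in the supremum norm. If $g=g^0+\tau_e\nabla_eg$, the heat-bath update of $e$ acts as $P_eg=g^0+m_e\nabla_eg$.

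Give the bond $(x,\mu)$ the color $c=\mu$ if $\sum_\nu x_\nu$ is even and $c=\mu+d$ otherwise. Neighbors have different colors. More precisely, a bond has $2(d-1)$ neighbors of the color that differs from its own by $d$, and two neighbors of each of the other $2d-2$ colors.

A sweep updates the colors $1,\dots,2d$ in turn. An update sets $\tau_e'=\operatorname{sign}(m_e-U)$, with a new independent uniform variable $U\in[-1,1]$. We denote the operator of one sweep by $W$ and the configuration after $n$ sweeps by $\tau(n)$. Every Gibbs measure is invariant under $W$.

A finitely supported vector $v=(v_f)$ evolves along with $\tau$. When the update of $e$ changes $\tau$ to $\tau'$, we set
\begin{align}
v_e'=\sum_{f\sim e}(\nabla_fm_e)(\tau)\,v_f,\qquad
v_f'=\alpha_{ef}v_f\quad(f\sim e),\qquad
\alpha_{ef}=\frac{1+\tau_e'm_e(\tau^f)}{1+\tau_e'm_e(\tau)},
\label{eq:tangent}
\end{align}
and leave the other components unchanged. Within one color, the updates are taken in lexicographic order. Only finitely many of them affect $v$.

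Put $R=8dn$. Information travels at most one unit per color. Thus $W^n$ enlarges the set of bonds on which a function depends by a distance at most $2dn$. If $v(0)$ is the unit vector at $y$, then $v$ stays supported within $2dn$ of $y$ during $n$ sweeps. For given $\tau(0)$, it is determined by the uniform variables within $R$ of $y$.

\begin{lemma}
\label{lem:formula}
Let $y_1,\dots,y_k$ have mutual distances larger than $2R$. Let $v^{(a)}$ start from the unit vector at $y_a$, all $k$ vectors being driven by the same trajectory from $\tau(0)=\tau$. Then the vectors $v^{(a)}(n)$ are independent, and for every function $g$ of finitely many bonds,
\begin{align}
\nabla_{y_1}\cdots\nabla_{y_k}W^ng(\tau)=\EE\sum_{f_1,\dots,f_k}\prod_{a=1}^kv^{(a)}_{f_a}(n)\;(\nabla_{f_1}\cdots\nabla_{f_k}g)(\tau(n)).
\label{eq:formula}
\end{align}
\end{lemma}

\begin{proof}
The vectors depend on disjoint sets of uniform variables, so they are independent. For $f\sim e$, the discrete product rule gives
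\begin{align}
\nabla_fP_eg=\nabla_fg^0+m_e(\tau^f)\nabla_e\nabla_fg+(\nabla_fm_e)\nabla_eg
=\EE\big\{\alpha_{ef}\nabla_fg(\tau')+(\nabla_fm_e)\nabla_eg(\tau')\big\}.
\end{align}
Also $\nabla_eP_eg=0$, and $\nabla_f$ commutes with $P_e$ for all other $f$. Hence
\begin{align}
\sum_fv_f\nabla_fP_eg(\tau)=\EE\sum_fv'_f\nabla_fg(\tau').
\end{align}
Iteration proves Eq.~(\ref{eq:formula}) for $k=1$. For general $k$, at most one of the supports contains $e$ or a neighbor of $e$ at any update. The derivatives belonging to the other supports commute with $P_e$, so the same step applies.
\end{proof}

\subsection{Contraction implies analyticity}

\begin{lemma}
\label{lem:criterion}
Fix $d$ and a real point $z_0=(K,K_2)$. Suppose that there is $n_1$ such that
\begin{align}
\EE\|v(n_1)\|_2^2\le\tfrac14\|v(0)\|_2^2
\label{eq:contraction}
\end{align}
for all $\tau(0)$ and all finitely supported real $v(0)$. Then, in a real neighborhood of $z_0$, the Gibbs measure is unique and its local expectations are analytic.
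\end{lemma}

\begin{proof}
Let $n$ be a multiple of $n_1$, and let $\delta_n$ be the supremum of $\EE\|v(n)\|_1$ over $\tau(0)$ and over initial unit vectors at a bond. The Markov property and the Cauchy--Schwarz inequality give $\delta_n\le(d(2R+1)^d)^{1/2}2^{-n/n_1}$.

Partition the bonds into blocks by placing their base points in cubes of side $3R$. A block has $w=d(3R)^d$ bonds. Choose $0<\theta<1$ with $(1+16\theta)^{3^d}\le2$. Since $w$ is a polynomial in $n$, we can fix $n$ such that $w\delta_n<\theta^{2^d}$.

Let $Q=W^n$, now defined with complex parameters $z$ near $z_0$. Let $g$ depend only on a nonempty finite set $X$ of blocks. Then $Qg$ depends only on the set $X^+$ of blocks equal or adjacent to those of $X$, diagonal adjacency included. We have $|X^+|\le3^d|X|$.

The identity (\ref{eq:formula}) is algebraic, so it holds with the complex weights $(1+\tau_e'm_e)/2$, which still sum to one. Take $y_1,\dots,y_k$ in distinct, mutually nonadjacent blocks of $X^+$. The right-hand side of Eq.~(\ref{eq:formula}) involves at most $5^dnw|X|$ updates, including all earlier updates on which they depend. All other updates sum to one.

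Given $\epsilon>0$, the following two statements hold for $z$ close enough to $z_0$, because there are only finitely many local trajectories up to translation. Each weight is at most $1+\epsilon$ times its value at $z_0$ in modulus. Along each trajectory, $\|v^{(a)}(n)\|_1$ exceeds its value at $z_0$ by at most $\epsilon$. Choose $\epsilon$ so that $(1+\epsilon)^{5^dnw}\le2$ and $w(\delta_n+\epsilon)\le\theta^{2^d}$. Independence at $z_0$ then gives
\begin{align}
\|\nabla_{y_1}\cdots\nabla_{y_k}Qg\|\le2^{|X|}(\delta_n+\epsilon)^k\|g\|\qquad(k\ge0).
\label{eq:multi}
\end{align}

For a block $B$, let $\Pi_B$ be the operator that sets all variables in $B$ to $+1$. Decompose
\begin{align}
Qg=\sum_{Y\subset X^+}g_Y,\qquad g_Y=\prod_{B\in Y}(1-\Pi_B)\prod_{B\in X^+\setminus Y}\Pi_B\;Qg .
\end{align}
The function $g_Y$ depends only on $Y$. Each $Y$ contains a subset $Y'$ of mutually nonadjacent blocks with $|Y'|\ge2^{-d}|Y|$. For $B\in Y'$, write $1-\Pi_B$ as a telescoping sum of $w$ one-bond differences, each bounded by twice a derivative. For $B\in Y\setminus Y'$, use $\|1-\Pi_B\|\le2$. Equation (\ref{eq:multi}) yields $\|g_Y\|\le2^{|X|}(2\theta)^{|Y|}\|g\|$. Consequently,
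\begin{align}
|g_\emptyset|\le8^{|X|}\|g\|,\qquad
\sum_{Y\ne\emptyset}8^{|Y|}\|g_Y\|\le2^{|X|}(1+16\theta)^{3^d|X|}\|g\|\le\tfrac12\,8^{|X|}\|g\| .
\end{align}

Apply the same decomposition to each $g_Y$ with $Y\ne\emptyset$, and iterate. We obtain $Q^jg=c_j(z)+r_j$ with constants $c_j(z)$, where both $\|r_j\|$ and $|c_{j+1}-c_j|$ are at most $2^{-j}8^{|X|}\|g\|$. The constant $c_j(z)$ is the value of $Q^jg$ at $\tau\equiv+1$, so it is holomorphic. The uniform limit $c(z)$ is holomorphic as well. For real $z$, every Gibbs measure $\mu$ satisfies $\mu(g)=\mu(Q^jg)\to c(z)$.
\end{proof}

\subsection{Proof of contraction}

Throughout this subsection $0\le b\le b_0<4/3$, so that $K_2\le2/d$. Constants $C$ may depend on $b_0$ and on the number $n_1$ of sweeps. They do not depend on $d$, $K$, $b$ or the initial condition.

We label updates by nodes $i=(e,n)$ with $0\le n\le n_1$, where $n=0$ labels the initial values. For $n\ge1$, the parents of $(e,n)$ are the $6(d-1)$ nodes whose values are used in this update. They are $(f,n)$ for neighbors with $c(f)<c(e)$, and $(f,n-1)$ for neighbors with $c(f)>c(e)$. We write $j\to i$ if $j$ is a parent of $i$. A node is the parent of at most $6(d-1)$ nodes. Let $\Gamma_{ij}=1/d$ if $j\to i$, and $\Gamma_{ij}=0$ otherwise.

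\begin{lemma}
\label{lem:gronwall}
For each $a>0$, the row and column sums of $\sum_{k\ge0}(a\Gamma)^k$ are at most $2e^{16a(n_1+1)}$. The same bound therefore holds for its $\ell^\infty$ and $\ell^2$ operator norms.
\end{lemma}

\begin{proof}
Assign the time $t_i=n+c(e)/2d$ to $i=(e,n)$. If $j\to i$, then $t_i-t_j=\ell/2d$ with $1\le\ell<2d$. For fixed $i$, or for fixed $j$, each $\ell\ne d$ occurs at most twice and $\ell=d$ occurs at most $2d$ times. The row and column sums of $a\Gamma_{ij}e^{-\gamma(t_i-t_j)}$ are thus at most
\begin{align}
\frac ad\Big(2\sum_{\ell\ge1}e^{-\gamma\ell/2d}+2de^{-\gamma/2}\Big)\le\frac{8a}{\gamma}.
\end{align}
Take $\gamma=16a$, sum the geometric series, and remove the weights.
\end{proof}

For a given $\tau(0)$, define deterministic numbers by $\bar m_{(e,0)}=\tau_e(0)$ and
\begin{align}
\bar m_i=\tanh\bar h_i,\qquad\bar h_i=K+K_2\sum_{\{j,k,l\}}\bar m_j\bar m_k\bar m_l ,
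\end{align}
where the sum runs over the triples of parents of $i$ that form a staple.

\begin{lemma}
\label{lem:MF}
As $n\to\infty$, $\bar m_{(e,n)}\to m_*$ uniformly in $e$, $\tau(0)$, $d$, $K\ge0$ and $0\le b\le b_0$.
\end{lemma}

\begin{proof}
Put $I_0=[-1,1]$ and $I_{n+1}=\{\tanh(K+bx_1x_2x_3):x_1,x_2,x_3\in I_n\}$. These intervals are nested and contain $m_*$. Induction over the updates gives $\bar m_{(e,n)}\in I_n$.

Let $[l,u]$ be the intersection of the intervals. Since $K\ge0$, we have $|l|\le u$, and
\begin{align}
u=\tanh(K+bu^3),\qquad l=\tanh\big(K+b\min(l^3,lu^2)\big).
\end{align}
Thus $u=m_*$, and also $l=m_*$ if $l\ge0$. Suppose that $l=-x<0$. Eliminating $K$ and using $0<x\le u$, we find
\begin{align}
bu^2=\frac{\artanh x+\artanh u}{x+u}\ge\frac{x+\artanh u}{x+u}\ge\frac{u+\artanh u}{2u}\ge1+\frac{u^2}6+\frac{u^4}{10}+\frac{u^6}{14}.
\end{align}
The last expression divided by $u^2$ is decreasing on $(0,1]$ and equals $281/210>4/3$ at $u=1$. This contradicts $b<4/3$. The lengths of $I_n$ therefore decrease to zero. They are continuous functions of $(\tanh K,b)$ on the compact set $[0,1]\times[0,b_0]$, so Dini's theorem gives uniformity.
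\end{proof}

We now prove Eq.~(\ref{eq:contraction}) in three steps.

\emph{Step 1: comparison with independent variables.} Using the same uniform variables as the dynamics, set $\bar\tau_i=\operatorname{sign}(\bar m_i-U_i)$ and $\bar\tau_{(e,0)}=\tau_e(0)$. These variables are independent, with means $\bar m_i$. Let $\xi_i=\EE|h_i-\bar h_i|$, with $\xi_i=0$ at initial nodes. Then $\EE|\tau_i-\bar\tau_i|=\EE|m_i-\bar m_i|\le\xi_i$. The products of $\bar\tau$ over different staples of a node are independent, so
\begin{align}
\xi_i\le K_2\sum_{j\to i}\xi_j+K_2\sqrt{2(d-1)} .
\end{align}
Lemma \ref{lem:gronwall} gives
\begin{align}
\xi_i\le Cd^{-1/2}.
\label{eq:chaos}
\end{align}

\emph{Step 2: comparison with a deterministic vector.} Let $v_i$ be the value assigned to $v_e$ at the node $i=(e,n)$. By Eq.~(\ref{eq:tangent}),
\begin{align}
v_i=\sum_{j\to i}A_{ij}v_j,\qquad A_{ij}=(\nabla_jm_i)\rho_{ij},
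\end{align}
where $\rho_{ij}$ is the product of the factors $\alpha$ that multiply $v_j$ before the update $i$. There are at most $6(d-1)$ such factors. Each lies in $[e^{-4K_2},e^{4K_2}]$ and has conditional mean one given the past. Hence
\begin{align}
0<\rho_{ij}\le e^{16},\qquad\EE(\rho_{ij}-1)^2\le\big(1+(e^{4K_2}-1)^2\big)^{6(d-1)}-1\le C/d .
\end{align}
If $\{j,k,l\}$ is a staple of $i$, then $|\nabla_jm_i|\le K_2$ and $\nabla_jm_i=K_2(1-m_i^2)\tau_k\tau_l+O(K_2^2)$. Define
\begin{align}
\hat A_{ij}=K_2(1-\bar m_i^2)\bar\tau_k\bar\tau_l,\qquad\bar A_{ij}=\EE\hat A_{ij}=K_2(1-\bar m_i^2)\bar m_k\bar m_l .
\end{align}
With $a=2e^{16}$, the entries of $A$ and $\bar A$ are bounded in modulus by those of $a\Gamma$. Equation (\ref{eq:chaos}) and the bound on $\rho_{ij}$ imply $\|A_{ij}-\hat A_{ij}\|_{L^2}\le Cd^{-5/4}$.

Let $\bar v$ solve $\bar v_i=\sum_{j\to i}\bar A_{ij}\bar v_j$ with the initial values $v(0)$. It is deterministic. By Lemma \ref{lem:gronwall}, its $\ell^2$ norm over all nodes is at most $C\|v(0)\|_2$. Put $x_i=\|v_i-\bar v_i\|_{L^2}$. The identity $Av-\bar A\bar v=A(v-\bar v)+(A-\hat A)\bar v+(\hat A-\bar A)\bar v$ gives
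\begin{align}
x_i\le a(\Gamma x)_i+Cd^{-1/4}(\Gamma|\bar v|)_i+r_i,\qquad r_i=\Big\|\sum_{j\to i}(\hat A_{ij}-\bar A_{ij})\bar v_j\Big\|_{L^2}.
\end{align}
In $r_i$, the contributions of different staples are independent and have mean zero. Thus $r_i^2\le3K_2^2\sum_{j\to i}\bar v_j^2$, and $\sum_ir_i^2\le18dK_2^2\|\bar v\|_2^2$. Another application of Lemma \ref{lem:gronwall} gives
\begin{align}
\|x\|_2\le Cd^{-1/4}\|v(0)\|_2 .
\label{eq:error}
\end{align}

\emph{Step 3: decay of the deterministic vector.} Fix $\lambda$ with $3b_0/4<\lambda<1$. By Lemma \ref{lem:MF} and $m_*^2(1-m_*^2)\le1/4$, there is $n_0$, depending only on $b_0$ and $\lambda$, such that
\begin{align}
|\bar A_{ij}|\le\frac{\lambda}{6(d-1)}\qquad\text{for }i=(e,n),\ n>n_0 .
\end{align}
The part of $\bar A$ with these rows has row and column sums at most $\lambda$, and hence $\ell^2$ norm at most $\lambda$. A chain of parents from sweep $n_1$ to sweep $n_0$ has at least $n_1-n_0$ steps. Therefore
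\begin{align}
\|\bar v_{(\cdot,n_1)}\|_2\le\frac{\lambda^{n_1-n_0}}{1-\lambda}\|\bar v_{(\cdot,n_0)}\|_2\le C_0\lambda^{n_1}\|v(0)\|_2 .
\end{align}
Here $C_0$ is independent of $n_1$, by Lemma \ref{lem:gronwall} applied to the first $n_0$ sweeps.

The component $v_e(n_1)$ is $v_{(e,n_1)}$ times a product of factors $\alpha$, which is at most $e^{16}$. With Eq.~(\ref{eq:error}), we conclude that
\begin{align}
\big(\EE\|v(n_1)\|_2^2\big)^{1/2}\le e^{16}\big(C_0\lambda^{n_1}+Cd^{-1/4}\big)\|v(0)\|_2 .
\end{align}
Choosing first $n_1$ and then $d_0$ proves Eq.~(\ref{eq:contraction}), uniformly in $K$ and $b$.

Lemma \ref{lem:criterion} now gives uniqueness and analyticity. Every limit point of the periodic measures is a Gibbs measure, so $M$ is the mean of $\tau_e$ in the unique one. Finally, start the dynamics from this measure. Stationarity and Eq.~(\ref{eq:chaos}) give $|M-m_*|\le|I_n|+C(n)d^{-1/2}$ for every $n$. Letting $d\to\infty$ and then $n\to\infty$ completes the proof. \hfill$\square$

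\section{Proof of Theorem \ref{thm:jump}}
\label{app:jump}

We follow the strategy of Biskup and Chayes \cite{Biskup2003}: an infrared bound forces $M$ to nearly maximize $\phi_K$, which excludes an interval of values. Their theorem concerns pair interactions, so we prove the estimates needed for the plaquette interaction.

\subsection{Mean-field function}

Since $b>4/3$, we have $\phi_K''\ge\kappa>0$ on $[m_c-2\eta,m_c+2\eta]$ for some $\eta,\kappa$ independent of $K$. Comparing $\phi_K(m)$ with $\phi_K(m\pm\eta)$ gives
\begin{align}
\phi_K(m)\le\max\phi_K-\kappa\eta^2/2\qquad\text{for }|m-m_c|\le\eta .
\label{eq:gap}
\end{align}
Since $b<b_*$, the only maximizer at $K=0$ is $m=0$. For large $K$, all maximizers exceed $m_c$. By continuity, there is $K_*>0$ with maximizers $m_-<m_c<m_+$. Using $\phi_K(m)=\phi_{K_*}(m)+(K-K_*)m$, we obtain
\begin{align}
\max\phi_K-\phi_K(m)\ge
\begin{cases}(K_*-K)(m_c-m_-),&K<K_*,\ m\ge m_c,\\ (K-K_*)(m_+-m_c),&K>K_*,\ m\le m_c.\end{cases}
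\label{eq:sides}
\end{align}
In particular, $K_*$ is unique. From now on $K\in[K_*/2,2K_*]$, and $o(1)$ denotes a quantity that tends to zero as $d\to\infty$, uniformly in $K$ and $L$.

\subsection{Correlation of parallel bonds}

Let $G(x)$ be the covariance of the variables on the bonds $(0,1)$ and $(x,1)$, both of direction 1. Let $\hat G(k)=\sum_xe^{ik\cdot x}G(x)\ge0$. The next lemma is an infrared bound of the double-commutator type \cite{Dyson1978}, derived from the spectral representation of the transfer matrix as in Ref.~\cite{Sokal1982}.

\begin{lemma}
\label{lem:IR}
For $\nu\ge2$, $(1-\cos k_\nu)\hat G(k)\le6\Omega$, where $\Omega=(\tanh K_2\tanh^2K)^{-1}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the configuration of the bonds in a hyperplane perpendicular to $\hat\nu$. The transfer matrix is $\mathcal T=D^{1/2}VD^{1/2}$, where the diagonal matrix $D$ contains the terms within the hyperplane. Summing over the bonds $u_x$ between two hyperplanes gives
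\begin{align}
V(\sigma,\sigma')=\sum_{\{u_x\}}\exp\Big(K\sum_xu_x+K_2\sum_{\langle xx'\rangle}\sigma_{xx'}\sigma'_{xx'}u_xu_{x'}\Big)
\propto\sum_A(\tanh K_2)^{|A|}(\tanh K)^{|\partial A|}\sigma_A\sigma'_A .
\end{align}
Here $A$ is a set of bonds in the hyperplane, $\sigma_A=\prod_{e\in A}\sigma_e$, and $\partial A$ is the set of sites of odd degree in $A$. Thus $V$ is positive definite, with eigenvectors $\sigma_A$.

Multiplication by $\sigma_e$ adds $e$ to $A$ or removes it. This changes the eigenvalue by a factor in $[\Omega^{-1},\Omega]$. The factor depends only on whether $e\in A$ and on which ends of $e$ are in $\partial A$. Hence $F_e=V^{1/2}\sigma_eV^{-1/2}$ has norm at most $\Omega^{1/2}$, and it commutes with $F_f^{\mathsf T}$ when $e$ and $f$ have no common end.

Let $\Phi=\sum_ea_e\sigma_e$, with real coefficients on the bonds of direction 1, and let $F=\sum_ea_eF_e$. Each such bond has a common end with three of them, itself included. The commutator therefore satisfies $\|[F,F^{\mathsf T}]\|\le6\Omega\sum_ea_e^2$.

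Let $\Phi_t$ be the copy of $\Phi$ in the hyperplane $x_\nu=t$, and let $g(q)$ be the average of $L^{-1}|\sum_te^{iqt}\Phi_t|^2$, where $q\in(2\pi/L)\mathbb Z$ and $\cos q\ne1$. In an eigenbasis of $\mathcal T$, with eigenvalues $\lambda_r>0$, a geometric sum and symmetrization in $r,r'$ give
\begin{align}
g(q)=\frac1{Z_\tau}\sum_{r,r'}\Phi_{rr'}^2\sum_{t=0}^{L-1}e^{iqt}\lambda_r^{L-t}\lambda_{r'}^t
=\frac1{Z_\tau}\sum_{r,r'}\Phi_{rr'}^2\frac{(\lambda_r^L-\lambda_{r'}^L)(\lambda_r^2-\lambda_{r'}^2)}{2(\lambda_r^2+\lambda_{r'}^2-2\lambda_r\lambda_{r'}\cos q)} .
\end{align}
The numerator is nonnegative, and the denominator is at least $4\lambda_r\lambda_{r'}(1-\cos q)$. Since $\Phi$ commutes with $D$,
\begin{align}
(1-\cos q)g(q)\le\frac{\Tr\big(\mathcal T^L[\mathcal T\Phi\mathcal T^{-1},\Phi]\big)}{2Z_\tau}
=\frac{\Tr\big((V^{1/2}DV^{1/2})^L[F,F^{\mathsf T}]\big)}{2Z_\tau}\le3\Omega\sum_ea_e^2 .
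\end{align}
The last step uses that $(V^{1/2}DV^{1/2})^L$ is positive with trace $Z_\tau$. Apply this bound with $q=k_\nu$ to the real and imaginary parts of the plane wave in the hyperplane. The inequality $|z+iz'|^2\le2|z|^2+2|z'|^2$ gives the lemma.
\end{proof}

\begin{lemma}
\label{lem:parallel}
For almost every $K\in[K_*/2,2K_*]$, there is a sequence $L\to\infty$ along which $\limsup G(\hat2)\le o(1)$.
\end{lemma}

\begin{proof}
Let $M_L=[\tau_e]$ and $\chi_L=\partial_KM_L\ge0$. Since $\int_0^\infty\chi_L\,dK\le1$, Fatou's lemma shows that for almost every $K$ there is a sequence along which $\chi_L$ is bounded by some finite $\chi$. All covariances of bond variables are nonnegative by Griffiths' second inequality \cite{Kelly1968}. Hence $\hat G(k)\le\chi_L\le\chi$.

Put $\omega(k)=(d-1)^{-1}\sum_{\nu\ge2}\cos k_\nu$. By Lemma \ref{lem:IR}, $\hat G\le\min\{\chi,6\Omega/(1-\omega)\}$, which is a bounded continuous function of $k$. Symmetry gives $G(\hat2)=N^{-1}\sum_k\hat G(k)\omega(k)$, and $N^{-1}\sum_k\hat G(k)=G(0)\le1$. Splitting the sum at $\omega=\epsilon$ and passing to the integral, we find
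\begin{align}
\limsup G(\hat2)\le\epsilon+6\Omega\int_{\omega>\epsilon}\frac{1}{1-\omega(k)}\frac{d^dk}{(2\pi)^d}.
\end{align}
By Hoeffding's inequality, the normalized volume of $\{\omega>\epsilon\}$ is at most $e^{-(d-1)\epsilon^2/2}$. For $d\ge6$, the integral of $(1-\omega)^{-2}$ is $O(d^2)$, as one sees by keeping only five of the terms $1-\cos k_\nu$. Also $\Omega=O(d)$. The Cauchy--Schwarz inequality bounds the second term by $O(d^2)e^{-(d-1)\epsilon^2/4}$. Take $\epsilon=d^{-1/3}$.
\end{proof}

\subsection{Mean-field bound}

We reveal a small random fraction of the bond variables. This is a version of the pinning argument of Ref.~\cite{Montanari2008}, which was applied to mean-field free energies in Ref.~\cite{Jain2018}.

\begin{lemma}
\label{lem:pin}
There are random variables $\hat m_e\in[-1,1]$ with mean $M_L$, whose joint law is invariant under the lattice symmetries, with the following properties. For every subset $Y$ of a plaquette,
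\begin{align}
\Big[\prod_{e\in Y}\tau_e\Big]=\EE\prod_{e\in Y}\hat m_e+o(1).
\label{eq:factor}
\end{align}
The Shannon entropy of the distribution (\ref{eq:P}) is at most $N_B(\EE s(\hat m_e)+o(1))$.
\end{lemma}

\begin{proof}
Let $n=\lceil d^{1/6}\rceil$. Take random sets $B_1,\dots,B_n$, independent of each other and of $\tau$, each containing every bond independently with probability $d^{-1/3}$. Let $\mathcal F_r$ be generated by $B_1,\dots,B_r$ and the values of $\tau$ on their union.

The second moment of $\EE(\tau_e|\mathcal F_r)$ is independent of $e$, lies in $[0,1]$, and is nondecreasing in $r$. Hence there is $r<n$ such that $\Delta=\EE(\tau_e|\mathcal F_{r+1})-\EE(\tau_e|\mathcal F_r)$ satisfies $\EE\Delta^2\le1/n$. Set $\hat m_e=\EE(\tau_e|\mathcal F_r)$.

For $p\ni e$, let $C_p$ be the largest modulus of the conditional covariance, given $\mathcal F_r$, of $\tau_e$ with a product of variables from $p\setminus e$. Let $J$ be the set of plaquettes $p\ni e$ with $p\setminus e\subset B_{r+1}$. When $p\in J$, these products are revealed by $\mathcal F_{r+1}$, so $C_p^2\le\EE(\Delta^2|\mathcal F_r,B_{r+1})$.

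The set $J$ is independent of $\mathcal F_r$ and is nonempty with probability $1-(1-1/d)^{2(d-1)}\ge1/2$. A uniformly chosen element of $J$ is then uniform among the plaquettes containing $e$. By symmetry, $\EE C_p^2\le2/n$ for every pair $e\in p$. Replacing the variables in $Y$ by their conditional means one at a time proves Eq.~(\ref{eq:factor}).

The revealed variables have entropy at most $N_Bnd^{-1/3}\ln2$. By subadditivity, the conditional entropy of the rest is at most $\sum_e\EE s(\hat m_e)$.
\end{proof}

By the Gibbs variational principle, $f_L\ge\max\phi_K$. On the other hand, $f_L$ equals $KM_L+(b/4)[\tau_\Box]$ plus the entropy per bond. Let $e,f$ and $e',f'$ be the two pairs of opposite bonds of a plaquette. We use the identity
\begin{align}
\frac{\hat m_e^4+\hat m_f^4+\hat m_{e'}^4+\hat m_{f'}^4}{4}-\hat m_e\hat m_f\hat m_{e'}\hat m_{f'}
=\frac{(\hat m_e^2-\hat m_f^2)^2}{4}+\frac{(\hat m_{e'}^2-\hat m_{f'}^2)^2}{4}+\frac{(\hat m_e\hat m_f-\hat m_{e'}\hat m_{f'})^2}{2}.
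\end{align}
Together with Lemma \ref{lem:pin}, it gives
\begin{align}
\EE\big(\max\phi_K-\phi_K(\hat m_e)\big)+\frac b8\,\EE(\hat m_e^2-\hat m_f^2)^2\le o(1).
\label{eq:stability}
\end{align}
For $m<0$ we have $\max\phi_K-\phi_K(m)\ge2K|m|$. Since $K\ge K_*/2$, the negative part of $\hat m_e$ has mean $o(1)$. Equation (\ref{eq:stability}) then implies $\EE(\hat m_e-\hat m_f)^2=o(1)$. By Eq.~(\ref{eq:factor}),
\begin{align}
\EE(\hat m_e-M_L)^2=\EE\hat m_e\hat m_f-M_L^2+\tfrac12\EE(\hat m_e-\hat m_f)^2=G(\hat2)+o(1).
\end{align}
Let $L\to\infty$ along the sequence of Lemma \ref{lem:parallel}. Equation (\ref{eq:stability}) and the uniform continuity of $\phi_K$ yield
\begin{align}
\phi_K(M(K))\ge\max\phi_K-o(1)\qquad\text{for almost every }K\in[K_*/2,2K_*].
\label{eq:nearmax}
\end{align}

Fix $0<\epsilon<K_*/2$ and take $d$ large. By Eqs.~(\ref{eq:gap}) and (\ref{eq:nearmax}), $M(K)$ avoids $[m_c-\eta,m_c+\eta]$ for almost every $K$ in this range. By Eq.~(\ref{eq:sides}), it lies below this interval for almost every $K<K_*-\epsilon$ in the range, and above it for almost every $K>K_*+\epsilon$. Since $M$ is nondecreasing, it jumps over the interval at a point $K_t$ with $|K_t-K_*|\le\epsilon$. \hfill$\square$

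\end{document}
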